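\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\M}{\mathcal M}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Squeezed States and Back Reaction in Affleck Dine Baryogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The baryon asymmetry of a quartic Affleck Dine model is computed with the full back
reaction of the amplified quantum fluctuations, for a large number of field components
and to first order in the baryon violating couplings. Classically the asymmetry grows
linearly in conformal time $\eta$. We show that the operator $\phi^4$ yields only
$\ln^2\eta$, and $\phi^3\phi^\dagger$ only $(\eta\ln\eta)^{1/2}$. The coefficients are
found exactly, and the asymptotic formulas are uniform in the self coupling. The condensate
itself decays as $(\ln\eta/\eta)^{1/4}$.
\end{abstract}

\maketitle

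\section{Introduction}

The universe contains about one baryon for every $10^{9}$ photons. A dynamical
explanation of this number needs baryon number violation, C and CP violation, and a
departure from equilibrium \cite{sakharov}. In the Affleck Dine (AD) mechanism
\cite{ad,dk} these are supplied by a scalar condensate that is displaced during
inflation. When the condensate starts to oscillate, quartic terms such as $\phi^4$ and
$\phi^3\phi^\dagger$ exert a torque on it, and the angular momentum it acquires is
baryon number. Treated classically, the mechanism often produces too much.

An oscillating condensate also amplifies its own fluctuations \cite{gkls}, and it is
natural to ask whether this removes the excess. Charng et al.\ \cite{charng} solved
Hartree equations numerically and found that the asymmetry can change substantially.
They noted that the Hartree approximation is controlled only when the field has many
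components. Chaitanya and Bambah \cite{cb} described the fluctuations by squeezed states
and argued that the asymmetry is lowered. In their work the decay of the condensate is
an input, modelled by an exponential with a free damping time. Hertzberg et al.\
\cite{hertzberg} computed the leading correction from self resonance, and Lozanov and
Amin \cite{la} followed the nonlinear stage on a lattice. The damping of the condensate
was studied at large $N$ by Boyanovsky et al.\ \cite{bdvhs,anomalous}. From numerical
solutions and a multiple scale analysis they found power law relaxation, with exponents
that they regarded as non-universal. As far as we know, there is no analytic formula
for the asymmetry once back reaction has set in.

In this paper we derive such a formula in the large $N$ limit, where the squeezed state
description is exact. Let $g$ be the baryon conserving quartic coupling, $\lambda$ and
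$\epsilon$ the coefficients of $\phi^4$ and $\phi^3\phi^\dagger$, and $\gamma$ the
initial phase of the condensate. Measure $\eta$ in units of the initial oscillation
time and put
\begin{equation}
L=\ln(1/g),\qquad \ell=L+\tfrac12\ln\eta .
\end{equation}
To first order in $\lambda$ and $\epsilon$, the baryon number per particle is
\begin{equation}\label{main}
r=\frac{6\lambda\cos4\gamma}{\pi g}\Big(L+\tfrac14\ln\eta\Big)\ln\frac{\eta}{L}\,[1+o(1)]
+\frac{2\epsilon\cos2\gamma}{g}(\mu^2-m^2)\sqrt{\frac{2\mu\eta\ell}{\pi I}}\,[1+o(1)] .
\end{equation}
Here $m$ is the comoving mass, $\mu$ and $I$ are constants given below in terms of the
initial state, and $o(1)\to0$ as $\eta/L\to\infty$, uniformly in $0<g\le1/e$. No
damping is put in by hand. On the way we determine the relaxation law of the
condensate, Eq.~(\ref{decay}), including its exponent and its coefficient.

The starting point is the known integrability of the large $N$ mode equations, which
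form a Garnier system \cite{garnier}. It has been applied to lattice quenches in
\cite{gsd}, and a similar method is used for fermionic condensates \cite{yta}. The new
step is the analysis of the singularity that the condensate produces at zero momentum,
which controls the asymmetry.

\section{The Formalism}

We take $N$ complex fields $\phi=(\phi_1,\dots,\phi_N)$ in a flat FRW universe with
scale factor $a$. In terms of $\chi=a\phi$ the Lagrangian is
\begin{align}
\mathcal L&=\chi'^\dagger\!\cdot\chi'-\nabla\chi^\dagger\!\cdot\nabla\chi
-m_b^2\,\chi^\dagger\!\cdot\chi-\frac gN(\chi^\dagger\!\cdot\chi)^2-V_B,\\
V_B&=\frac{i\lambda}{N}(\chi\cdot\chi)^2
+\frac{i\epsilon}{N}:\!\chi^\dagger\!\cdot\chi\!:\,\chi\cdot\chi+{\rm h.c.}
\end{align}
Primes denote $d/d\eta$, and $\lambda,\epsilon$ are real. The colons mean that the
initial fluctuation part of $\langle\chi^\dagger\!\cdot\chi\rangle$ is subtracted. The
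same subtraction turns $m_b^2$ into the renormalized comoving mass
$m^2=m_\phi^2a^2-a''/a$, which we take to be a constant $m^2\ge0$. This describes the
radiation era while the quartic term dominates the vacuum mass. It also allows for a
thermal mass.

The condensate starts at rest with $\langle\chi_1\rangle=\sqrt N\chi_0e^{i\gamma}$, and
we choose units with $\sqrt g\,\chi_0=1$. At $\lambda=\epsilon=0$ write
$\langle\chi_1\rangle=\sqrt{N/g}\,e^{i\gamma}y(\eta)$ with $y$ real. For $N\to\infty$
the baryon modes of momentum $\mathbf k$ and the antibaryon modes of momentum
$-\mathbf k$ stay in a two mode squeezed vacuum, with mode function $u_\kappa$,
$\kappa=k^2$. The equations of motion are \cite{bdvhs,chkm}
\begin{gather}
y''+\M y=0,\qquad u_\kappa''+(\kappa+\M)u_\kappa=0,\qquad
\M=m_b^2+2(y^2+\Sigma),\label{eom}\\
\Sigma=\int_0^\infty|u_\kappa|^2d\sigma,\qquad
d\sigma=\frac{g}{4\pi^2}\sqrt\kappa\,h(\kappa)\,d\kappa,\qquad m_b^2=m^2-2\Sigma(0).
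\end{gather}
All mode sums are regulated by $h=(1+\kappa/\Lambda^2)^{-3}$, with any fixed $\Lambda$.
The initial data are $y=1$, $y'=0$ and the vacuum
\begin{equation}
u_\kappa=(2\Omega)^{-1/2},\qquad u_\kappa'=-i\Omega u_\kappa,\qquad
\Omega^2=\kappa+m^2+2 .
\end{equation}
Below, $C$ and the constants implied by $O$ and $\asymp$ are independent of $g$ and
$\eta$. The energy
\begin{equation}
y'^2+\int(|u_\kappa'|^2+\kappa|u_\kappa|^2)\,d\sigma+m_b^2(y^2+\Sigma)+(y^2+\Sigma)^2
\end{equation}
is conserved. Hence the solution exists for all times, and $y$, $y'$, $\Sigma$,
$\int|u_\kappa'|^2d\sigma$, $\M$ and $\M'$ are bounded by $C$.

The comoving baryon density per component,
$b=2\im\langle\chi^\dagger\!\cdot\chi'\rangle/N$, includes both the condensate and the
fluctuations. With $Q=\langle\chi\cdot\chi\rangle/N$ it obeys
\begin{equation}
b'=8\lambda\re Q^2+\frac{4\epsilon}{N}\langle:\!\chi^\dagger\!\cdot\chi\!:\rangle\re Q .
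\end{equation}
To first order we may evaluate the right side at $\lambda=\epsilon=0$. There
$Q=e^{2i\gamma}y^2/g$, because the fluctuations are $U(1)$ invariant. We divide $b$ by
the particle density $I/(g\mu)$, where $I/g$ is at weak coupling the initial energy
density and $\mu$ is the final mass of the quanta. This gives
\begin{equation}\label{r}
r=\frac{\mu}{gI}\Big[8\lambda\cos4\gamma\int_0^\eta y^4dt
+2\epsilon\cos2\gamma\int_0^\eta(\M-m^2)\,y^2dt\Big].
\end{equation}

To evaluate these integrals we introduce two functions of a complex variable $z$,
\begin{align}
R&=1-\frac{y^2}{z}+\int\frac{|u_\kappa|^2d\sigma}{\kappa-z},\\
S&=z+m_b^2+y^2+\Sigma-\frac{y'^2}{z}+\int\frac{|u_\kappa'|^2d\sigma}{\kappa-z}.
\end{align}
They are analytic in the plane cut along $[0,\infty)$ and have positive imaginary part
for $\im z>0$. Values on the cut are taken from above. Eq.~(\ref{eom}) gives
\begin{equation}\label{lax}
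\tfrac12R''=S-(z+\M)R,\qquad S'=-(z+\M)R' .
\end{equation}
Let $c$ and $s$ solve the mode equation with $\kappa$ replaced by $z$, with $c=s'=1$
and $c'=s=0$ at $\eta=0$. Thus $y$ equals $c$ at $z=0$. The pairs $(c^2,c'^2)$ and
$(s^2,s'^2)$ also solve (\ref{lax}), and $R'=0$ initially. Therefore
\begin{equation}\label{RS}
R=R_0c^2+S_0s^2,\qquad S=R_0c'^2+S_0s'^2,\qquad P\equiv RS-\tfrac14R'^2=R_0S_0,
\end{equation}
where the initial values are explicit:
\begin{equation}
R_0=D-\frac1z,\qquad S_0=(z+m^2+2)D-1,\qquad
D=1+\int\frac{d\sigma}{2\Omega(\kappa-z)} .
\end{equation}

On the negative axis $R_0>0$, while $S_0$ increases and has a single zero. The
constants in (\ref{main}) are defined by
\begin{equation}
S_0(-\mu^2)=0,\qquad I=S_0(0).
\end{equation}
One has $m^2+1<\mu^2<m^2+2$, and both $\mu^2$ and $I$ tend to $m^2+1$ as $g\to0$. We
also set
\begin{equation}
\omega=\sqrt{z+\mu^2},\qquad R_\infty=\sqrt P/\omega .
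\end{equation}
The function $R_\infty$ is analytic and nonzero in the cut plane, positive on the
negative axis, and tends to $1$ at infinity.

The function $(D-1)/g$ is independent of $g$, is bounded, vanishes at infinity, and is
analytic in $\sqrt{-z}$ near $z=0$. On the cut $\im D=g\sqrt\kappa\,h/(8\pi\Omega)$. By
continuity in $g\in[0,1/e]$ we have $|S_0|\asymp1+\kappa$ there. Let $\alpha=\arg R_0$
and $\beta=\arg S_0$ on the cut. For a small $\delta>0$, $0<\kappa<\delta$ and
$|z|\le\delta$,
\begin{equation}\label{local}
\beta\asymp g\sqrt\kappa,\qquad \pi-\alpha=O(g\kappa^{3/2}),\qquad
\frac{d(\alpha-\beta)}{d\kappa}=O\Big(\frac g{\sqrt\kappa}\Big),\qquad
-zP=I+O(|z|^{1/2}).
\end{equation}

The conservation of $P$ limits the squeezing. Suppose that $Z=R_0p_1^2+S_0p_2^2$ does
not vanish, and that $p_1=1$, $p_2=0$ initially. Differentiating the logarithm of the
ratio of the two factors of $Z$ gives
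\begin{equation}\label{angle}
\sqrt{R_0}\,p_1\pm i\sqrt{S_0}\,p_2=\sqrt Z\,e^{\pm i\vartheta},\qquad
\vartheta=\sqrt P\int_0^\eta\frac{p_1p_2'-p_2p_1'}{Z}\,dt .
\end{equation}
If $p_1$ and $p_2$ are real on the cut, then
\[
1\ge\frac{\im Z}{|Z|}=\sin\alpha\,|\cos\vartheta|^2+\sin\beta\,|\sin\vartheta|^2
\ge\sin\beta\,\sinh^2(\im\vartheta).
\]
Since $\sin\beta\ge g\sqrt\kappa\,(1+\kappa)^{-7/2}/C$, we have at all times
\begin{equation}\label{sat}
|\im\vartheta|\le\tfrac12\ln\frac1{g\sqrt\kappa}+C\ln(2+\kappa).
\end{equation}
The same bound holds with the roles of $R_0$ and $S_0$ exchanged in (\ref{angle}). The
quantity $\im\vartheta$ is the amplification exponent of the mode. Without back
reaction it would grow linearly in a resonance band.

\section{Evolution of the Asymmetry Parameter}

We first show that the effective mass settles to $\mu$. We then find
\begin{equation}
K(\eta)=\int_0^\eta y^2dt
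\end{equation}
from matching upper and lower bounds, and finally relate $K$ to the instantaneous
amplitude. Throughout, $o(1)$ refers to the uniform limit $\eta/L\to\infty$, in which
$\ell\to\infty$ and $\ell/\eta\to0$. A dot denotes $\partial/\partial z$.

\subsection{The Effective Mass}

This step is a sum rule of the kind used in \cite{ks}. Put $n=R_\infty/R$ and
$J(z)=\int_0^\eta(n-1)\,dt$. For $(p_1,p_2)=(c,s)$, Eq.~(\ref{angle}) gives
$\vartheta=\omega(J+\eta)$.

The function $J$ is analytic in the cut plane and real on the negative axis. At fixed
$\eta$ the density in the integral defining $R$ is smooth for $\kappa>0$ and falls off,
with its derivative, as a power. So $J$ is continuous up to the cut for $z\neq0$ and
vanishes at infinity. It is bounded near $z=0$, since
$\tan\vartheta=\sqrt{S_0/R_0}\,s/c\to0$ there provided $y(\eta)\ne0$. Cauchy's formula
gives
\begin{equation}
J(z)=\frac1\pi\int_0^\infty\frac{\im\vartheta(\kappa)\,d\kappa}
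{\sqrt{\kappa+\mu^2}\,(\kappa-z)} .
\end{equation}
By (\ref{sat}), $J$ and $\dot J$ are $O(L)$ for $-2\le z\le-1$. The isolated zeros of
$y$ are covered by continuity in $\eta$.

With $p=R'/2R$, Eqs.~(\ref{lax}) and (\ref{RS}) give $\omega^2n^2=z+\M+p'+p^2$.
Differentiating in $z$ and using $n'=-2pn$, we find
\begin{equation}
(\dot p/n)'=n-1/n+2\omega^2\dot n .
\end{equation}
For $-2\le z\le-1$ the functions $n$, $1/n$ and $\dot p$ are bounded. Hence
$\int_0^\eta(n-1/n)\,dt=O(L)$. Subtracting this from $2J$ gives
$\int_0^\eta(n-1)^2dt/n=O(L)$ for every $\eta$. We conclude that
\begin{equation}\label{quiet}
\int_0^\infty\Xi(\eta)\,d\eta\le CL,\qquad
\Xi(\eta)\equiv\int_\eta^{\eta+1}dt\int_{-2}^{-1}dz\,(R-R_\infty)^2 .
\end{equation}

On compact subsets of the cut plane, $R$ and its first three time derivatives are
bounded, by (\ref{lax}). Consider any sequence of couplings and times with $\Xi\to0$.
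By the Montel and Arzel\`a--Ascoli theorems, $R-R_\infty$ converges along subsequences
on the unit time interval, together with two time derivatives. The limit vanishes on a
segment in $z$, and so vanishes identically. With (\ref{lax}) and (\ref{RS}) this shows
that
\begin{equation}\label{free}
R-R_\infty,\quad R',\quad S-\omega^2R_\infty,\quad \M-\mu^2\ \longrightarrow\ 0
\qquad\text{as }\Xi\to0,
\end{equation}
uniformly in $g$ and locally uniformly in $z$. We call times with small $\Xi$ quiet. By
(\ref{quiet}), $\Xi$ exceeds any given threshold only on a set of length $O(L)$. At
fixed $g$, $\Xi\to0$ as $\eta\to\infty$. The weak coupling value $\mu^2=m^2+1$ agrees
with \cite{anomalous}.

Now write
\begin{equation}
y=A\cos\psi,\qquad y'=-\mu A\sin\psi,\qquad \psi'=\mu+(\M-\mu^2)\cos^2\psi/\mu .
\end{equation}
The time average of $|\M-\mu^2|$ over $[0,\eta]$ is $o(1)$. The time average of a
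bounded periodic function of $\psi$ therefore equals its average over the phase, up to
$o(1)$.

\subsection{Depletion of the Condensate}

We show that
\begin{equation}\label{K}
K=\sqrt{\frac{2I\eta\ell}{\pi\mu}}\;[1+o(1)] .
\end{equation}

\emph{Upper bound.} The pole at $z=0$ cancels in the combination
\begin{equation}\label{X}
X=y'^2R-yy'R'+y^2S
=y'^2+y^2(z+m_b^2+y^2+\Sigma)+\int\frac{|yu_\kappa'-y'u_\kappa|^2}{\kappa-z}\,d\sigma .
\end{equation}
By (\ref{RS}), $X=S_0\Theta^2+R_0\Phi^2$, where
\begin{equation}
\Phi=y'c-yc'=z\int_0^\eta yc\,dt,\qquad \Theta=y's-ys'=-1+z\int_0^\eta ys\,dt .
\end{equation}
In particular $X=I$ at $z=0$ at all times. Also $X>0$ on $(-\mu^2,0)$, because $R$ and
$P$ are positive there, and $\im X>0$ in the upper half plane and on the cut. So
\begin{equation}
U(z)=\int_0^\eta\frac{y^2}{X}\,dt
\end{equation}
is analytic in the cut disc $|z|<1$. It satisfies $\im U\le0$ for $\im z\geq0$, and
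$U=K/I+O(|z|^{1/2})$ at fixed $\eta$. From (\ref{X}), $|y^2/X|\le1/|\im z|$. Since
$\Phi\Theta'-\Theta\Phi'=zy^2$, the angle (\ref{angle}) for $(p_1,p_2)=(-\Theta,\Phi)$,
with $R_0$ and $S_0$ exchanged, is
\begin{equation}
\vartheta=z\sqrt P\,U .
\end{equation}
From here on $\vartheta$ denotes this angle.

At quiet times (\ref{free}) gives $X/A^2-R_\infty(\mu^2+z\cos^2\psi)\to0$. The phase
average of $\cos^2\psi/(\mu^2+z\cos^2\psi)$ is $1/[\omega(\omega+\mu)]$. Thus, locally
uniformly off the real axis,
\begin{equation}\label{Ufree}
\frac U\eta=\frac1{\sqrt P\,(\omega+\mu)}+o(1),\qquad
\frac\vartheta\eta=\omega-\mu+o(1).
\end{equation}

Let $w=(1-z^2/\delta^2)^3$, and let $\langle\cdot\rangle_\delta$ be the mean over the
circle $|z|=\delta$. If $f$ is analytic in the cut disc, real on the negative axis and
H\"older continuous at $0$, Cauchy's formula reads
\begin{equation}\label{cauchy}
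f(0)=\langle wf\rangle_\delta+\frac1\pi\int_0^\delta w\im f\,\frac{d\kappa}{\kappa}.
\end{equation}
On the circle $|w|=8|\im z|^3/\delta^3$. This factor lets us pass to the limit under
the mean whenever $f$ is bounded by a multiple of $|\im z|^{-3}$.

Take $f=U/\sqrt{\Delta-z}$ with $\Delta=2\mu\ell/(\pi\eta)$. By (\ref{Ufree}) and
(\ref{local}) the first term of (\ref{cauchy}) is
$\eta\,[1+O(\sqrt\delta)+o(1)]/(2\mu\sqrt I)$. The interval $0<\kappa<\Delta$
contributes a non-positive amount, since $\im U\le0$. For $\Delta<\kappa<\delta$ we have
$\im f=\re U/\sqrt{\kappa-\Delta}$. There $\sqrt P=i|P|^{1/2}e^{i\tau}$ with
$\tau=(\alpha+\beta-\pi)/2$, and $0<\tau=O(\sqrt\delta)$ by (\ref{local}). Hence
\[
\im\vartheta=\kappa|P|^{1/2}(\re U\cos\tau-\im U\sin\tau)
\ge\kappa|P|^{1/2}\re U\cos\tau .
\]
Since $\Delta>1/\eta$ for large $\eta$, Eq.~(\ref{sat}) now gives
$\re U\le[1+O(\sqrt\delta)](\ell/2+C)/\sqrt{I\kappa}$. Using
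$\int_\Delta^\infty\kappa^{-3/2}(\kappa-\Delta)^{-1/2}d\kappa=2/\Delta$, we obtain
\begin{equation}
\frac{K}{I\sqrt\Delta}\le\frac{1+O(\sqrt\delta)+o(1)}{\sqrt I}
\Big(\frac{\eta}{2\mu}+\frac{\ell}{\pi\Delta}\Big).
\end{equation}
Inserting $\Delta$ and letting $\delta\to0$ gives the upper bound in (\ref{K}).

\emph{Lower bound.} We use two standard facts about the operator $-d^2/d\eta^2-\M$ on
the half line with a Neumann condition \cite{marchenko}. First, if $\mathsf mc-s$ is
its square integrable solution, then $d\varrho=\pi^{-1}\im\mathsf m\,d\kappa$ is the
spectral measure, and $\hat\xi=\int\xi c\,dt$ satisfies
$\int\hat\xi^2d\varrho=\int\xi^2dt$ for real $\xi$. Second, the transforms $\hat\xi$ of
functions in $L^2(0,\eta)$ are exactly the even entire functions of $\omega$ of
exponential type at most $\eta$ that are square integrable on the real line. By the
Cauchy--Schwarz inequality, every real function $T(\omega)$ in this class gives
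\begin{equation}\label{var}
K\ge T(\mu)^2\Big/\int T^2d\varrho .
\end{equation}
This is the variational principle for Christoffel functions. The trial function below
is localized in the manner of \cite{mnt}.

For $z<-\mu^2$ we have $P<0$ and $1\le R\le C$. By (\ref{angle}) the solution
$\sqrt{R_0}\,c+i\sqrt{S_0}\,s$ then decays exponentially. Hence
$\mathsf m=i\sqrt{R_0/S_0}$, which has no poles, and
\begin{equation}
d\varrho=W\,d\omega,\qquad W=\frac{2\omega}{\pi}\re\sqrt{R_0/S_0},\qquad\omega>0 .
\end{equation}
On the cut $W=(2\omega/\pi)|R_0/S_0|^{1/2}\cos\frac{\alpha-\beta}2$, where
$\cos\frac{\alpha-\beta}2\ge\frac12\sin\alpha$, and $W\to2/\pi$ at infinity. With
$x=\omega-\mu$ and (\ref{local}) it follows that
\begin{equation}\label{W}
W=\frac{1+O(\sqrt\delta)}{\pi}\sqrt{\frac{2\mu}{I|x|}}\quad(-\delta<x<0),\qquad
W\asymp g\quad(0<x<\delta),\qquad g/C\le W\le C\quad(|x|\ge\delta).
\end{equation}

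The trial function is built from the confluent hypergeometric function that is familiar
from weights with a jump and a power singularity \cite{bo},
\begin{equation}
F(x)=\frac{1}{\sqrt2\,B(\frac34+i\nu,\frac34-i\nu)}
\int_{-1}^1(1-t)^{-\frac14+i\nu}(1+t)^{-\frac14-i\nu}e^{ixt}\,dt .
\end{equation}
It is entire of type $1$ and real on the real axis, with $F(0)=1$. Stirling's formula
gives $|F|\le Ce^{\pi\nu}$ on the real axis for $\nu\geq1$. An integration by parts
gives $xF_{xx}+\frac32F_x+(x-2\nu)F=0$. For $x<0$ put $v=\sqrt{-8\nu x}$, so that
\[
(vF)_{vv}+q\,vF=0,\qquad q=1+v^2/(16\nu^2).
\]
As $q$ increases, both $F^2+F_v^2/q$ and $(vF)^2+[(vF)_v]^2/q$ decrease from the value
$1$. So $|F|\le\min(1,1/v)$, and $F\to\sin v/v$ as $\nu\to\infty$. By dominated
convergence,
\begin{equation}\label{Fnorm}
\sqrt{8\nu}\int_{-\infty}^0F(x)^2\frac{dx}{\sqrt{|x|}}\longrightarrow\pi .
\end{equation}

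Fix $0<\zeta<1$ and choose $2\pi\nu=(1-\zeta)\ell$, $j=\lceil\ell\rceil$ and
$x_0=j/(\zeta\eta)$. Let
\begin{equation}
E(x)=F\big((1-\zeta)\eta x\big)\Big[\frac{\sin(x/x_0)}{x/x_0}\Big]^j,\qquad
T(\omega)=E(\omega-\mu)+E(-\omega-\mu).
\end{equation}
Then $T$ is even and of type at most $\eta$. The contributions to
$\int E^2W\,d\omega$ are as follows.
\begin{itemize}
\item By (\ref{W}) and (\ref{Fnorm}), the region $-\delta<x<0$ gives at most
$[1+O(\sqrt\delta)+o(1)]\,(1-\zeta)^{-1}\sqrt{\pi\mu/(2I\eta\ell)}$.
\item The region $0<x<\delta$ gives at most
$Cg\,e^{2\pi\nu}x_0\le C\ell e^{-\zeta\ell}/(\zeta\sqrt\eta)$, because
$ge^{\ell}=\sqrt\eta$.
\item For $|x|\ge\delta$ we have $E^2\le Ce^{-3\ell}\delta^2/x^2$ as soon as
$x_0<\delta/e^2$. This also bounds the second term of $T$, and shows that
$T(\mu)\to1$.
\end{itemize}
The last two contributions are $o((\eta\ell)^{-1/2})$. Inserting these estimates in
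(\ref{var}) and letting $\delta,\zeta\to0$ gives the lower bound in (\ref{K}).

\subsection{The Amplitude}

Eq.~(\ref{K}) alone does not determine $\int y^4dt$, since the condensate could be
concentrated in short bursts. To exclude this we differentiate (\ref{angle}) with
respect to $z$:
\begin{equation}\label{Y}
Y\equiv\frac{X\dot\vartheta}{\sqrt P}
=\Phi\dot\Theta-\Theta\dot\Phi-\tfrac12\Phi\Theta\,\partial_z\ln\frac{R_0}{S_0}.
\end{equation}
Near $z=0$ we have $\Phi\simeq zK$, $\Theta\simeq-1$ and $R_0\simeq-1/z$. So $Y$ is
H\"older continuous there and $Y(0)=K/2$. We apply (\ref{cauchy}) to $Y$, with $\delta$
fixed.

On the circle, $|X|\le CA^2/|\im z|$ and $|\dot\vartheta|\le C\eta/|\im z|^2$. If
$\eta$ is a quiet time, (\ref{free}) and (\ref{Ufree}) give
\[
\frac{Y}{\eta A^2}-\frac{\mu^2+z\cos^2\psi}{2(z+\mu^2)}\longrightarrow0 .
\]
The second fraction is analytic in the whole disc and equals $1/2$ at the origin. Hence
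$\langle wY\rangle_\delta=\frac12\eta A^2[1+o(1)]$.

On the cut $\Phi$ and $\Theta$ are real, so
$\im Y=-\frac12\Phi\Theta\,d(\alpha-\beta)/d\kappa$. Put $G=\Phi/z$. By (\ref{local})
and the Cauchy--Schwarz inequality, the integral in (\ref{cauchy}) is at most
\begin{equation}\label{err}
C\Big(g\int_0^\delta\frac{\Theta^2d\kappa}{\sqrt\kappa}\Big)^{1/2}
\Big(g\int_0^\delta\frac{G^2d\kappa}{\sqrt\kappa}\Big)^{1/2}.
\end{equation}
The first factor is bounded. Indeed $\im X\ge\Theta^2\im S_0\ge g\sqrt\kappa\,\Theta^2/C$,
while (\ref{X}) at $z=0$ gives
\[
\frac1\pi\int_0^\infty\im X\,\frac{d\kappa}\kappa=I-y'^2-y^2(m_b^2+y^2+\Sigma)\le C .
\]
For the second factor, note that $G$ is the transform of $y$ restricted to $[0,\eta]$.
Thus $\int G^2W\,d\omega=K$, and $\int G^2d\omega\le CK/g$ by (\ref{W}). Since $G$ has
type at most $\eta$, we also have
$\sup G^2\le(\eta/\pi)\int_{-\infty}^\infty G^2d\omega$. Splitting the integral at
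$\kappa=1/\eta$ gives $g\int_0^\delta G^2\kappa^{-1/2}d\kappa\le CK\sqrt\eta$.

So (\ref{err}) is $O(K^{1/2}\eta^{1/4})$, which is $O(K\ell^{-1/4})$ by (\ref{K}). We
conclude that
\begin{equation}\label{amp}
A^2=\frac K\eta\,[1+o(1)]=\sqrt{\frac{2I\ell}{\pi\mu\eta}}\;[1+o(1)]
\qquad\text{as }\eta/L\to\infty\text{ and }\Xi(\eta)\to0,
\end{equation}
uniformly in $g$. At fixed coupling all late times are quiet, and
\begin{equation}\label{decay}
A\sim\Big(\frac{I}{\pi\mu}\,\frac{\ln\eta}{\eta}\Big)^{1/4},\qquad\eta\to\infty .
\end{equation}
The exponent is $1/4$ for every coupling, mass and cutoff.

\subsection{The Asymmetry}

We can now evaluate (\ref{r}). Fix a tolerance in (\ref{amp}). The times at which it is
not met have total length $O(L)$. On them $y^4$ is bounded, and so is $\ell(t)/t$ for
$t\ge L$. Therefore
\begin{equation}
\int_0^\eta y^4dt=\frac{2I}{\pi\mu}\int_L^\eta\cos^4\psi\,\frac{\ell(t)}{t}\,dt
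\end{equation}
up to an arbitrarily small relative error and a term $O(L)$. By Sec.~III\,A,
$\int_0^t(\cos^4\psi-\frac38)\,dt'=o(t)$ as $t/L\to\infty$. An integration by parts
then replaces $\cos^4\psi$ by $3/8$, up to an arbitrarily small relative error and a
term $O(\ell)$. Finally,
\[
\int_L^\eta\frac{\ell(t)}{t}\,dt=\Big(L+\tfrac14\ln(\eta L)\Big)\ln\frac\eta L .
\]
This is much larger than $\ell$, and $\ln L$ is negligible compared with $L+\ln\eta$.
Hence
\begin{equation}\label{y4}
\int_0^\eta y^4dt=\frac{3I}{4\pi\mu}\Big(L+\tfrac14\ln\eta\Big)\ln\frac\eta L\;[1+o(1)] .
\end{equation}
In the second integral of (\ref{r}), $\M-\mu^2$ is arbitrarily small outside a set of
length $O(L)$, and $K/L\to\infty$. So
\begin{equation}\label{y2}
\int_0^\eta(\M-m^2)\,y^2dt=(\mu^2-m^2)\,K\,[1+o(1)] .
\end{equation}
Substituting (\ref{y4}), (\ref{y2}) and (\ref{K}) in (\ref{r}) gives Eq.~(\ref{main}).
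The coefficient $6/\pi$ of the $\phi^4$ term does not depend on the mass or the cutoff.

Let us compare with the classical result for $m=0$ and small $g$, where $\mu=I=1$.
Without fluctuations $\M=2y^2$, and the mean of $y^4$ is $1/3$. At large $\eta$,
Eq.~(\ref{r}) then gives
\begin{equation}
r_{\rm cl}\simeq\frac{8\lambda\cos4\gamma+4\epsilon\cos2\gamma}{3g}\,\eta .
\end{equation}
The fluctuations reduce the two contributions by the factors
\begin{equation}
\frac{r}{r_{\rm cl}}\Big|_{\phi^4}\simeq
\frac{9}{4\pi\eta}\Big(L+\tfrac14\ln\eta\Big)\ln\frac\eta L,\qquad
\frac{r}{r_{\rm cl}}\Big|_{\phi^3\phi^\dagger}\simeq\sqrt{\frac{9\ell}{2\pi\eta}} .
\end{equation}
If the oscillations begin at $\eta\sim1$, then $\eta$ is roughly the expansion factor
since that time. For $g=10^{-12}$ and $\eta=10^6$ these leading terms are about
$2\times10^{-4}$ and $7\times10^{-3}$. The two operators, which are comparable
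classically, are thus affected very differently. The torque from $\phi^4$ needs four
powers of the condensate. The torque from $\phi^3\phi^\dagger$ needs only two, because
the factor $\phi^\dagger\phi$ can be supplied by the produced quanta.

\section{Conclusion}

We have computed the effect of squeezed quantum fluctuations on the net AD asymmetry,
with their back reaction included exactly at large $N$. The amplification exponent of a
long wavelength mode is bounded by about $\frac12\ln(1/gk)$. This saturation makes the
condensate decay as a power of time, in place of the exponential assumed in \cite{cb}.
The reduction of the asymmetry suggested in \cite{charng,cb} does take place in this
model, and Eq.~(\ref{main}) gives its size with no adjustable parameter. The asymmetry
does not saturate while the quartic term dominates. For the $\phi^4$ operator its growth
slows from linear to the square of a logarithm.

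The result has a definite range. It is the term of first order in $\lambda$ and
$\epsilon$, as is the classical AD formula, and we have not bounded the higher orders at
late times. The limit $N\to\infty$ is taken first. At finite $N$ rescattering will
eventually change the decay law \cite{mt}, so the numbers above are not predictions for
a single complex field. We also need $g>0$ and a constant comoving mass. The toy model
with $g=0$ used in \cite{charng,cb}, whose potential is unbounded below, is therefore
not covered, and neither is the later stage in which the vacuum mass dominates.
Extending the calculation to that stage and to order $1/N$ would give the final yield in
a realistic model.

\end{document}
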